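\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eit}{e^{it\Delta}}

\begin{document}

\title[Divergence sets and discriminants]{Divergence sets of Schr\"odinger solutions and discriminants of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal dimension $\al_n(s)$ of the divergence set of a Schr\"odinger solution with data in $H^s(\R^n)$ is known for $n=1,2$. For $n=3$ the natural candidate is $9/2-4s$. We show that if this is the true value for a single $s\in(1/2,5/8]$, then every number field of degree $k$ which has a real place and is built by successive normal extensions has discriminant at least $(4\pi^2)^{r_1}(8\pi)^{2r_2}e^{-o(k)}$ in absolute value. For $r_1\le k/5$ this exceeds Odlyzko's unconditional bound by an exponential factor. The proof turns theta series of number fields into solutions which are large on sparse sets.
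\end{abstract}

\maketitle

\section{Introduction}

Consider the free Schr\"odinger evolution
$$
\eit f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\widehat f(\xi)\,d\xi,\qquad f\in H^s(\R^n).
$$
Carleson \cite{C} asked how large $s$ must be for $\eit f$ to tend to $f$ almost everywhere as $t\to0$. The threshold is $\frac n{2(n+1)}$. For $n=1$ this is due to Carleson and to Dahlberg and Kenig \cite{DK}. For $n\geq2$, necessity is due to Bourgain \cite{B}. Sufficiency was proved by Du, Guth and Li \cite{DGL} for $n=2$ and, after the partial result of Du, Guth, Li and Zhang \cite{DGLZ}, by Du and Zhang \cite{DZ} for $n\geq3$. The endpoint is treated in the preprints \cite{OAI1}.

The finer question of Sj\"ogren and Sj\"olin \cite{SS} is to find
$$
\al_n(s):=\sup_{f\in H^s(\R^n)}\dim\big\{x:\ \eit f(x)\not\to f(x)\text{ as }t\to0\big\},
$$
where $\dim$ is Hausdorff dimension. One has $\al_n(s)=n-2s$ for $n/4\le s\le n/2$; see \cite{BBCR}. Zhao and Zhao \cite{ZZ} recently proved that $\al_2(s)=4-6s$ for $1/3<s<1/2$, so that in the plane the examples built from the integer lattice are optimal. For $n=3$ and $3/8<s<3/4$ it is known that
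\begin{equation}\label{known}
\al_3(s)\ \begin{cases}
\ \geq\ \frac92-4s &\text{(Luc\`a--Ponce-Vanegas \cite{LP}; see also \cite{EP})},\\[2pt]
\ \le\ 4-\frac83s &\text{(Du--Zhang \cite{DZ})}.
\end{cases}
\end{equation}

It is natural to expect that the lower bound is again the truth. We show that this would have a consequence in algebraic number theory. Throughout, $K$ is a number field of degree $k=r_1+2r_2$, with $r_1$ real and $r_2$ complex places, and $D$ is the absolute value of its discriminant. We call $K$ a \emph{normal tower} if there is a chain $\mathbb Q=K_0\subset\dots\subset K_m=K$ in which each field is normal over the preceding one.

\begin{theorem}\label{thm-disc}
Suppose that $\al_3(s)=\frac92-4s$ for at least one $s\in(\frac12,\frac58]$, and let $\e>0$. Then every normal tower $K$ with $r_1\geq1$ and sufficiently large degree satisfies
\begin{equation}\label{disc}
D\ \geq\ e^{-\e k}\,(4\pi^2)^{r_1}(8\pi)^{2r_2}.
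\end{equation}
\end{theorem}

\begin{remark}
The classical unconditional bound, obtained from the explicit formula, is $D\geq(60.8)^{r_1}(22.38)^{2r_2}$ for large $k$; see Odlyzko's survey \cite{O}. Since $4\pi^2=39.47\ldots$ and $8\pi=25.13\ldots$, the bound \eqref{disc} is exponentially stronger when $r_1\le k/5$. To our knowledge it is available in that range only under hypotheses on the zeros of $\zeta_K$, such as the generalized Riemann hypothesis (GRH).
\end{remark}

Theorem \ref{thm-disc} follows from a criterion which applies to all fields with a real place.

\begin{definition}
Let $\rho$ be the residue of the Dedekind zeta function $\zeta_K$ at $1$. Set
$$
\Gamma(K):=\frac{(2\pi)^{r_1}(8\pi)^{r_2}}{\sqrt D}\cdot\frac{\rho^2}{\zeta_K(2)\,\zeta_K(1+1/k)}.
$$
\end{definition}

\begin{theorem}\label{thm-main}
Suppose that for some $B,\e>0$ there are number fields of arbitrarily large degree with $r_1\geq1$, $D\le B^k$ and $\Gamma(K)\geq e^{\e k}$. Then
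$$
\al_3(s)>\tfrac92-4s\qquad\text{for every }s\in(\tfrac12,\tfrac58].
$$
\end{theorem}

\begin{remark}
These theorems fall short of determining $\al_3(s)$, and they do not improve either bound in \eqref{known} unconditionally. Under GRH, the inequalities of Tsfasman and Vl\u adu\c t \cite{TV} rule out the fields required in Theorem \ref{thm-main}. What we identify is an obstruction: any proof of the three-dimensional analogue of \cite{ZZ} must rule them out as well.
\end{remark}

The proof has two steps. The first is the observation that for $1/2<s\le5/8$ the value $9/2-4s$ is also attained by a second example, which is essentially one-dimensional. It consists of a solution on the line, sampled on a sparse set, times a single wave packet in the other two variables. The second step replaces the integers in this example by the integers of $K$. The mass on the sparse set is then multiplied by about $\Gamma(K)^{1/2}$ (see Theorem \ref{thm-sparse}). The constants $2\pi$ and $8\pi$ are the fourth powers of the $L^4_tL^\infty_x$ norms of normalized Gaussian solutions over $\R$ and over $\mathbb C$.

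Products of a lattice example and a wave packet go back to \cite{B} and were developed in \cite{DKWZ,Du,EP}. Lattices of growing rank were used for weighted restriction estimates by Cairo and Zhang \cite{CZ}. The idea of letting a constant gain per degree compete with the root discriminant comes from the recent construction for the unit distance problem \cite{OAI2}.

Section \ref{sec-lat} collects two facts about lattices. In Section \ref{sec-sparse} we state the result on sparse sets and deduce Theorem \ref{thm-main}. Section \ref{sec-theta} contains the construction and the proof of Theorem \ref{thm-disc}.

\section{Lattices in Minkowski space}\label{sec-lat}

Write $e(z)=e^{2\pi iz}$. Assume $k\geq2$ and fix a real place of $K$, labelled $0$. Then $K$ embeds in the algebra
$$
K_\infty=\R\times V,\qquad V=\R^{r_1-1}\times\mathbb C^{r_2},
$$
whose points we write as $p=(p_0,p')=(p_v)_v$. Let $d_v=1$ at real places and $d_v=2$ at complex places. On $K_\infty$, and likewise on $V$, put
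$$
|p|^2=\sum_vd_v|p_v|^2,\qquad \Tr p=\sum_vd_v\operatorname{Re}p_v,\qquad \cN p=\prod_v|p_v|^{d_v}.
$$
We use the Euclidean measure of this norm. Fourier transforms and dual lattices on $K_\infty$ are taken with respect to the pairing $e(\Tr ap)$. The ring of integers $\cO$ has covolume $\sqrt D$. The dual of an ideal $\fq$ is $(\fq\fd)^{-1}$, where $\fd$ is the different. We also write $\cN$ for the norm of an ideal, so that $\cN\fd=D$.

Call a lattice $\cL\subset K_\infty$ \emph{$\Omega$-admissible} if $\cN c\geq\Omega$ for all nonzero $c\in\cL$. A fractional ideal $\mathfrak a$ is $\cN\mathfrak a$-admissible. Part (b) of the next lemma uses the Gaussian method of Banaszczyk \cite{Ba}.

\begin{lemma}\label{lem-lat}
There are absolute constants $C_0,C_1$ with the following properties.

{\rm(a)} If $\cL$ is $\Omega$-admissible, then
$$
\sum_{c\in\cL\setminus0}(1+|c_0|)^{-2}e^{-|c'|^2}\le C_0^k\,\Omega^{-2}.
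$$

{\rm(b)} If the dual of $\cL$ is $C_1^k$-admissible, then every coset of $\cL$ in $K_\infty$ contains a point $c$ with $|c_0|\le1$ and $|c'|^2\le k$.
\end{lemma}

\begin{proof}
(a) Let $j\geq1$. If $|c'|\le2j\sqrt{k-1}$, then $\cN c'\le(2j)^{k-1}$ by the inequality of the means. Hence the lattice points with $|c'|<j\sqrt{k-1}$, the origin included, have $\Omega(2j)^{1-k}$-separated first coordinates. The sum is therefore at most
$$
4\Omega^{-2}\sum_{j\geq1}\big(4j^2e^{-(j-1)^2}\big)^{k-1}\le C_0^k\,\Omega^{-2}.
$$

(b) Fix a smooth $\omega\geq0$ supported in $[-1,1]$ with integral $1$. Let $S_\lambda$ be the sum of $\omega(c_0)e^{-\pi\lambda|c'|^2}$ over the coset. If $C_1$ is large, Poisson summation and (a) give
$$
\big|\operatorname{covol}(\cL)\,\lambda^{(k-1)/2}S_\lambda-1\big|\le\tfrac13\qquad(\lambda=1,\tfrac12).
$$
Thus $0<S_{1/2}\le2^{(k+1)/2}S_1$. If the required point did not exist, we would have $S_1\le e^{-\pi k/2}S_{1/2}$, a contradiction.
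\end{proof}

For $\theta\in K$ define the ideal $\fq_\theta=\{m\in\cO:\ \theta m\in\fd^{-1}\}$.

\begin{lemma}\label{lem-gauss}
Let $\theta\in K$, $\fq=\fq_\theta$ and $u,w\in K_\infty$. There are a coset $\mathcal A$ of $(\fq\fd)^{-1}$ in $K_\infty$ and complex numbers $\epsilon_a$ of modulus one such that, for every Schwartz function $F$,
$$
\sum_{p\in u+\cO}e\big(\Tr(wp+\theta p^2/2)\big)F(p)=(D\,\cN\fq)^{-1/2}\sum_{a\in\mathcal A}\epsilon_a\widehat F(a).
$$
\end{lemma}

\begin{proof}
At $p=u+m$ the exponential is a unimodular constant times a function $\chi(m)$ satisfying
$$
\chi(m+\tilde m)=\chi(m)\chi(\tilde m)\,e(\Tr\theta m\tilde m).
$$
The restriction of $\chi$ to $\fq$ is a character, say $e(-\Tr a_*m)$ with $a_*\in K_\infty$. Then $\chi(m)e(\Tr a_*m)$ is a function on $\cO/\fq$. By the same identity, its autocorrelation vanishes at every nonzero shift. So all its Fourier coefficients have modulus $(\cN\fq)^{-1/2}$. Expand it in characters, which are indexed by $(\fq\fd)^{-1}/\fd^{-1}$, and apply Poisson summation over $\cO$ to each term.
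\end{proof}

\section{Sparse sets and proof of Theorem \ref{thm-main}}\label{sec-sparse}

For a function $g$ on $\R^n$ put
$$
Eg(x,t)=\int e\big(x\cdot\xi+t|\xi|^2/2\big)g(\xi)\,d\xi.
$$
The following theorem concerns $n=1$. It is proved in Section \ref{sec-theta}.

\begin{theorem}[Large values on sparse sets]\label{thm-sparse}
Let $B,M\geq1$ and $0<\gamma<1/2$. There is $A>0$ with the following property. Let $K$ have $r_1\geq1$, $D\le B^k$ and sufficiently large degree, and set
$$
N=e^{Ak},\qquad R=N^2.
$$
Then there are a function $g$ supported in $[-1,1]$ with $\|g\|_2=1$, and a nonempty $N$-separated set $\cT\subset[-R,R]$, such that for every $t\in\cT$, every interval $I\subset[-R,R]$ of length $N^{1/2+\gamma}$ contains a point $x$ for which
\begin{equation}\label{sparse}
|Eg|^2\gtrsim e^{-2\pi k/M}\,\frac{\Gamma(K)^{1/2}}{N^{1/2}\,\#\cT}
\end{equation}
on the closed unit disc centered at $(x,t)$. The implied constant does not depend on $K$.
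\end{theorem}

To read \eqref{sparse}, keep about $N$ evenly spread discs at each time $t\in\cT$. Every $R^{1/2}$-square then contains $O(1)$ discs, and the integral of $|Eg|^2$ over the discs is $\gtrsim e^{-2\pi k/M}\Gamma(K)^{1/2}R^{1/4}$. Ordinary Gauss sums give $R^{1/4}$. Since $R$ is only exponential in $k$, a factor $e^{\e k}$ is a power of $R$.

We pass from weighted lower bounds to divergence sets by a random covering argument of a familiar kind; compare \cite{P}.

\begin{lemma}\label{lem-div}
Let $0<\al<n$ and $\kappa\in\R$. Suppose that for arbitrarily large $R$ there are a function $F$ supported in $B^n(0,2)$ with $\|F\|_2=1$, and a compact set $X\subset B^{n+1}(0,3R)$ of positive measure, such that
$$
|X\cap B(z,r)|\lesssim r^\al\ \text{ for all }z,r,\qquad |EF|^2\gtrsim R^\kappa/|X|\ \text{ on }X.
$$
Then $\al_n(s)\geq\al$ whenever $0\le2s<n-\al+\kappa$.
\end{lemma}

\begin{proof}
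Fix $\e>0$ with $2s+5\e<n-\al+\kappa$. We first work at one scale. Translating in time, we may assume that $|x|\le3R$ and $R\le t\le7R$ on $X$. Since $\al<n$,
$$
\int_{|\omega|\le1}|x-t\omega|^{-\al}d\omega\lesssim|(x,t)|^{-\al}.
$$
Also $\int_X\int_X|z-\tilde z|^{-\al}\,dz\,d\tilde z\lesssim|X|\log R$. So for some $|\omega|\le1$, the image $\mu$ of the normalized measure on $X$ under $(x,t)\mapsto(x-t\omega)/R$ has energy
$$
I_\al(\mu):=\iint|x-\tilde x|^{-\al}d\mu(x)\,d\mu(\tilde x)\lesssim R^\al\log R/|X|.
$$
The measure $\mu$ is supported in $\{|x|\le10\}$ and has a bounded density, which we also call $\mu$.

Let $F_\omega=F(\cdot-\omega)$, so that $|EF_\omega(x-t\omega,t)|=|EF(x,t)|$. Fix $\chi\in C_c^\infty$ equal to $1$ on $B(0,100)$ and put
$$
f(x)=R^{\e-\kappa/2}|X|^{1/2}\chi(x)\,EF_\omega(Rx,0).
$$
The solution with datum $EF_\omega(Rx,0)$ is $EF_\omega(Rx,4\pi R^2t)$. By nonstationary phase, inserting $\chi$ changes it by a rapidly decaying function of $R$ when $|x|\le10$ and $0\le4\pi Rt\le7$. Hence
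\begin{equation}\label{onescale}
\sup_{t\sim1/R}|\eit f(x)|\gtrsim R^\e\qquad(x\in\supp\mu).
\end{equation}
Moreover $\|f\|_{H^s}^2\lesssim R^{2\e-\kappa+2s-n}|X|$. With $J=\lceil R^{\al+\e}/|X|\rceil$ and $R$ large, we get
\begin{equation}\label{small}
J\|f\|_{H^s}^2\le R^{-\e},\qquad I_\al(\mu)/J\le R^{-\e/2}.
\end{equation}

Now take scales $R_j$, each sufficiently large in terms of all the earlier choices, with corresponding $f_j,\mu_j,J_j$. Let $v_{j,i}$, $1\le i\le J_j$, be independent uniform points of $[-20,20]^n$. On $[0,1]^n$ define
$$
m_j(x)=\frac{40^n}{J_j}\sum_i\mu_j(x-v_{j,i}),\qquad d\nu_l=m_1\cdots m_l\,dx.
$$
Then $\E m_j(x)=1$ and $\E m_j(x)m_j(\tilde x)\le1+\psi_j(x-\tilde x)$, where
$$
\psi_j(z)=\frac{40^n}{J_j}\int\mu_j(z+v)\mu_j(v)\,dv.
$$
Each $\psi_j$ is bounded, and $\int|z|^{-\al}\psi_j(z)\,dz\lesssim R_j^{-\e/2}$ by \eqref{small}. The rapid growth of the scales therefore gives
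$$
\sup_l\E I_\al(\nu_l)\le\sup_l\int_{[-1,1]^n}|z|^{-\al}\prod_{j\le l}(1+\psi_j(z))\,dz<\infty.
$$
In particular the total masses of the $\nu_l$ form an $L^2$-bounded martingale of mean one. By martingale convergence and Fatou's lemma, we can fix the $v_{j,i}$ so that a subsequence of $\nu_l$ converges weakly to a nonzero measure $\nu$ with $I_\al(\nu)<\infty$. For every $j$, it is supported in $\bigcup_i(v_{j,i}+\supp\mu_j)$.

Finally let $G_j=\sum_i\pm f_j(\cdot-v_{j,i})$, with independent random signs. By \eqref{small} and Borel--Cantelli, almost surely $\|G_j\|_{H^s}\le R_j^{-\e/4}$ for all large $j$. If $x\in\supp\nu$, then \eqref{onescale} applies to one of the summands of $G_j$. Conditioning on the other signs, we see that
\begin{equation}\label{big}
\sup_{t\sim1/R_j}|\eit G_j(x)|\gtrsim R_j^\e
\end{equation}
with probability at least $1/2$. These events are independent in $j$. By Fubini's theorem we can fix the signs so that the norm bounds hold and $\nu$-almost every $x$ satisfies \eqref{big} infinitely often.

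The function $G=\sum_jG_j$ lies in $H^s$, and all its terms are supported in one ball. So $\eit G$ is a continuous function for $t>0$. For $t\sim1/R_j$, the terms with $l<j$ contribute at most $\sum_{l<j}J_l\|\widehat{f_l}\|_1\le\log R_j$. By the dispersive estimate, the terms with $l>j$ contribute $\lesssim R_j^{n/2}\sum_{l>j}\|G_l\|_1\lesssim1$. Thus $\eit G(x)$ is unbounded as $t\to0$ for $\nu$-almost every $x$, and hence on a set of dimension at least $\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $\e\le1$. Put $\al_0=\frac92-4s\in[2,\frac52)$ and apply Theorem \ref{thm-sparse} with $\gamma=(\frac52-\al_0)/2$ and $M=8\pi/\e$. Then
$$
e^{-2\pi k/M}\Gamma(K)^{1/2}\geq e^{\e k/4}=R^\eta,\qquad\eta:=\e/(8A).
$$
Fix $\al$ with $\al_0<\al<\al_0+\min(\gamma,2\eta)$. Note that $N^{1/2+\gamma}\le N^{3-\al}\le N$.

Divide $[-R,R]$ into intervals of length $N^{3-\al}$. For each $t\in\cT$, choose in every other interval one disc on which \eqref{sparse} holds. Let $\Lambda$ be the union of these discs, and define
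$$
X=\big\{(x_1,x_2,x_3,t):\ |(x_1,x_2)|\le N,\ (x_3,t)\in\Lambda\big\}.
$$
Then $|X|\sim N^{\al+1}\#\cT$. Since $2\le\al\le3$ and $\cT$ is $N$-separated,
$$
|X\cap B(z,r)|\lesssim\begin{cases}
r^2(1+rN^{\al-3})\lesssim r^\al,&1\le r\le N,\\
N^2\cdot rN^{\al-3}\cdot rN^{-1}\le r^\al,&r\geq N.
\end{cases}
$$
The bound for $r<1$ is trivial.

Fix a smooth $\beta\geq0$ supported in $B^2(0,1/100)$ with $\|\beta\|_2=1$, and set
$$
F(\xi)=N\beta(N\xi_1,N\xi_2)\,g(\xi_3).
$$
The extension of the first factor is $\gtrsim N^{-1}$ in modulus when $|(x_1,x_2)|\le N$ and $|t|\le2R$. So on $X$,
$$
|X|\,|EF|^2\gtrsim N^{\al+1}\#\cT\cdot N^{-2}\cdot\frac{R^\eta}{N^{1/2}\#\cT}=R^{\frac{2\al-3}4+\eta}.
$$
The condition $2s<3-\al+\frac{2\al-3}4+\eta$ is equivalent to $\al<\al_0+2\eta$. Lemma \ref{lem-div} therefore gives $\al_3(s)\geq\al>\al_0$.
\end{proof}

\section{Theta series of number fields}\label{sec-theta}

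We keep the hypotheses of Theorem \ref{thm-sparse}. The letter $C$ denotes constants depending only on $B$ and $M$. Constants implied by $\lesssim$ may depend on $A$ as well, but never on $K$.

Let $\xi_K$ be the entire function
$$
\xi_K(\sigma)=\sigma(\sigma-1)D^{\sigma/2}\,\Gamma_\R(\sigma)^{r_1}\Gamma_{\mathbb C}(\sigma)^{r_2}\,\zeta_K(\sigma),
$$
with the usual gamma factors. For real $\sigma\geq1$, the Hadamard product and the functional equation give
\begin{equation}\label{had}
\frac{\xi_K'}{\xi_K}(\sigma)=\sum_{\xi_K(z)=0}\operatorname{Re}\frac1{\sigma-z},
\end{equation}
and all the terms are nonnegative; see \cite{St}. Hence $\xi_K(1+1/k)\le\xi_K(2)$. Since $\zeta_K(2)\le\zeta(2)^k$, and $-\zeta_K'/\zeta_K\lesssim k$ on $[2,3]$, we obtain
\begin{equation}\label{zeta}
\zeta_K(1+1/k)\le C^k,\qquad\zeta_K(2)\lesssim\zeta_K(2+1/k).
\end{equation}

\subsection{Well-spaced points of bounded height}
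The set $\cT$ will be an analogue of a Farey sequence. We obtain it by averaging over heights on $\mathbb P^1(K)$.

\begin{lemma}\label{lem-farey}
There are a number $Q$ with $C^{-k}N^{1/2}\lesssim Q\le N^{1/2}$, points $b,y\in K_\infty$ with all $y_v>0$, and a nonempty finite set $\Theta\subset K$ with the following properties. For $\theta\in\Theta$ put
$$
h_v=\big(y_v+|\theta_v-b_v|^2/y_v\big)^{1/2},\qquad H(\theta)=\cN\fq_\theta\cdot\cN h.
$$
\begin{enumerate}
\item[(i)] $Q/2<H(\theta)\le Q$ for all $\theta\in\Theta$.
\item[(ii)] The numbers $(\theta_0-b_0)/y_0$ are $1/N$-separated and lie in $[-1,1]$.
\item[(iii)] $2^{k/2}\#\Theta/(\sqrt D\,Q)\gtrsim(N\,\Gamma(K))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A$ be the adele ring of $K$, with the normalized absolute values and the self-dual measures. For a finite place $v$, let $q_v$ be the size of the residue field and let $\delta_v$ generate $\fd$ at $v$. Define
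$$
\|(w_1,w_2)\|_v=\begin{cases}\max(|\delta_vw_1|_v,|w_2|_v),&v\text{ finite},\\
(|w_1|^2+|w_2|^2)^{d_v/2},&v\text{ infinite},\end{cases}
$$
and $\|w\|=\prod_v\|w_v\|_v$. For $\mathsf g\in SL_2(\A)$ and a line $\ell=Kw\subset K^2$, put $H_{\mathsf g}(\ell)=\|\mathsf gw\|$. We will use the integrals $I_v(\sigma)=\int_{K_v}\|(x,1)\|_v^{-\sigma}dx$. At the infinite places $I_v(2)=d_v\pi$. At the finite places,
\begin{equation}\label{local}
I_v(\sigma)=\operatorname{vol}(\fd_v^{-1})\,\frac{1-q_v^{-\sigma}}{1-q_v^{1-\sigma}},\qquad\prod_{v\text{ finite}}\operatorname{vol}(\fd_v^{-1})=\sqrt D.
\end{equation}

\emph{The first moment.} Let $\E$ denote the mean over $\mathsf g\in SL_2(\A)/SL_2(K)$. The adelic form of Siegel's mean value theorem, which expresses that $SL_2$ has Tamagawa number one \cite{W}, gives
$$
\E\,\#\{\ell:H_{\mathsf g}(\ell)\le Q\}=\operatorname{vol}\big(\{w\in SL_2(\A)e_1:\ \|w\|\le Q\}/K^\times\big).
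$$
Let $\lambda_v=1-1/q_v$ at finite places and $\lambda_v=1$ otherwise. For the measure $\prod_v\lambda_v^{-1}da_v/|a_v|_v$, the idele classes of norm one have volume $\rho$. Writing $w_v=a_v(x_v,1)$, we find that the volume above is $\frac12Q^2\rho\prod_v\lambda_vI_v(2)$. Thus
\begin{equation}\label{first}
\E\,\#\{\ell:H_{\mathsf g}(\ell)\le Q\}=\tfrac12\rho PQ^2,\qquad P:=\frac{\sqrt D\,\pi^{r_1}(2\pi)^{r_2}}{\zeta_K(2)}.
\end{equation}
With a small constant $c\in(0,1]$ to be chosen, set
$$
Q^2=\frac{cN}{P\,\zeta_K(1+1/k)}.
$$
The stated bounds for $Q$ follow from \eqref{zeta}.

\emph{Close pairs.} Call two distinct lines $\ell,\tilde\ell$ close if the real lines $\mathsf g_0\ell$ and $\mathsf g_0\tilde\ell$ make an angle less than $1/N$. Let $\mathcal K$ be the compact subgroup of $SL_2(\A)$ preserving all the local norms. In the coordinates
$$
\mathsf g=\mathsf k\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\mathsf k\in\mathcal K,
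$$
Haar measure is a multiple of $d\mathsf k\,dx\,d^\times a$. We have $\|\mathsf ge_1\|=|a|/D$ and $\|\mathsf ge_2\|=\|(x,1)\|/|a|$. If $Ke_1$ and $Ke_2$ are close, then $|x_0|>N/2$.

The group $SL_2(K)$ is transitive on lines, and the stabilizer of $Ke_1$ is the triangular subgroup. Since $\A/a^2K$ has volume $|a|^2$ after the substitution $x\mapsto a^2x$, unfolding shows that the mean in \eqref{first} equals $Z\int_0^{DQ}r^2\,dr/r$, where $r=|a|$ and $Z$ is a normalizing constant. Hence $Z=\rho P/D^2$.

The group $SL_2(K)$ is also transitive on ordered pairs of distinct lines, and the stabilizer of $(Ke_1,Ke_2)$ is the diagonal subgroup. Unfolding again, the mean number of ordered close pairs with both heights at most $Q$ is bounded by
$$
Z\int_{x\in\A,\ |x_0|>N/2}\log_+\frac{DQ^2}{\|(x,1)\|}\,dx.
$$
Use $\log_+r\le r^\sigma$ with $\sigma=2+1/k$. By \eqref{local}, this expression is at most
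$$
Z(DQ^2)^{2+1/k}\cdot\frac4N\cdot\pi^{r_1-1}(2\pi)^{r_2}\sqrt D\,\frac{\zeta_K(1+1/k)}{\zeta_K(2+1/k)}.
$$
Now $(DQ^2)^{1/k}\le Be^A$. So by \eqref{zeta} and the choice of $Q$, the last display is $\lesssim c\,\rho PQ^2$, with an implied constant independent of $c$. Fix $c$ so that it is at most $\frac18\rho PQ^2$.

By \eqref{first}, the mean number of lines with height in $(Q/2,Q]$ is $\frac38\rho PQ^2$. Delete every line which is the first member of a close pair. For some $\mathsf g$, at least $\frac14\rho PQ^2$ lines remain, and no two of them are close. At least a quarter of them have their real directions in a single arc of length $\pi/4$. We keep only these.

\emph{Coordinates.} By strong approximation we may take $\mathsf g\in SL_2(K_\infty)$. Matrices in $SL_2(\mathbb Z)$ with lower left entry divisible by $D$ preserve all the finite norms, because $D\in\fd$. The orbit of $e_1$ under these matrices is dense in $\mathbb P^1(\R)$. Multiply $\mathsf g$ on the right by one of them and relabel the lines. In this way we arrange that $\mathsf g_0e_1$ makes an angle at least $\pi/4$ with every direction in our arc.

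Multiplying on the left by unitary matrices, we may further assume that
$$
\mathsf g_v=\begin{pmatrix}y_v^{-1/2}&-b_vy_v^{-1/2}\\0&y_v^{1/2}\end{pmatrix}
$$
at each infinite place. Write the remaining lines as $K(\theta,1)$, $\theta\in\Theta$. The product of the finite norms of $(\theta,1)$ is $\cN\fq_\theta$, so its height is $H(\theta)$. This gives (i). The number $(\theta_0-b_0)/y_0$ is the cotangent of the angle between $\mathsf g_0(\theta_0,1)$ and $e_1$, which gives (ii). Finally $\#\Theta\geq\frac1{16}\rho PQ^2$, so
$$
\frac{2^k(\#\Theta)^2}{DQ^2}\gtrsim\frac{2^k\rho^2P^2Q^2}D=\frac{cN\,2^k\rho^2P}{D\,\zeta_K(1+1/k)}=cN\,\Gamma(K).
$$
This is (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm-sparse}}
Take $Q,b,y,\Theta$ from Lemma \ref{lem-farey}, and put
$$
L=Ny_0^{-1/2},\qquad\cT=\{L^2(\theta_0-b_0):\ \theta\in\Theta\}.
$$
By (ii), $\cT$ is an $N$-separated subset of $[-R,R]$ with $\#\cT=\#\Theta$.

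Fix a smooth $\phi\geq0$ supported in $[-\frac1{100},\frac1{100}]$ with integral $1$. For $u,w\in K_\infty$ define
$$
g(\xi)=\sum_{p\in u+\cO}e\big(\Tr(wp+bp^2/2)\big)\,\phi(p_0/L)\,e^{-\pi|(y')^{1/2}p'|^2}\,\phi\big(R(\xi-p_0/L)\big).
$$
This function is supported in $[-1,1]$. Average $\|g\|_2^2$ over $w$ in a fundamental domain for $\fd^{-1}$, which removes the off-diagonal terms. Then average over $u$ in a fundamental domain for $\cO$, which turns the sum into an integral. We can therefore fix $u,w$ such that
\begin{equation}\label{norm}
\|g\|_2^2\lesssim\frac L{R\sqrt D}\,2^{-k/2}(\cN y')^{-1/2}.
\end{equation}

Let $\theta\in\Theta$, $t=L^2(\theta_0-b_0)$ and $\fq=\fq_\theta$, and let $h$ be as in Lemma \ref{lem-farey}. By (ii),
\begin{equation}\label{Lh}
N\le Lh_0\le\sqrt2\,N.
\end{equation}
Suppose $|x|\le R$, and let $(\tilde x,\tilde t)$ lie in the unit disc about $(x,t)$. Define
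$$
\Phi(\xi)=\phi(\xi)\,e\Big((\tilde x-x)\xi+\frac{(\tilde t-t)\xi^2}2\Big)\int\phi(\tau)\,e\Big(\frac{\tau(\tilde x+\tilde t\xi)}R+\frac{\tilde t\tau^2}{2R^2}\Big)d\tau.
$$
The total phase here is less than $1/8$ in absolute value, and the first two derivatives of $\Phi$ are uniformly bounded. Writing $\widehat\Phi(z)=\int\Phi(\xi)e(-z\xi)\,d\xi$, we get
\begin{equation}\label{Phi}
|\widehat\Phi(0)|\geq\tfrac12,\qquad|\widehat\Phi(z)|\lesssim(1+|z|)^{-2}.
\end{equation}
Since $tp_0^2/L^2=(\theta_0-b_0)p_0^2$, we have
$$
R\,Eg(\tilde x,\tilde t)=\sum_{p\in u+\cO}e\big(\Tr(wp+\theta p^2/2)\big)F(p),
$$
where
$$
F(p)=\Phi(p_0/L)\,e(xp_0/L)\,e^{-\pi|(y')^{1/2}p'|^2}\,e\big(\Tr((b'-\theta')p'^2)/2\big).
$$

In suitable orthonormal coordinates, the factor of $F$ at a place $v\neq0$ is a product of $d_v$ Gaussians of the form $\exp(-\pi(y_v\pm i|\theta_v-b_v|)r^2)$. Since $y_v^2+|\theta_v-b_v|^2=y_vh_v^2$, this gives
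$$
|\widehat F(a)|=L\,|\widehat\Phi(La_0-x)|\,(\cN y')^{-1/4}(\cN h')^{-1/2}\,e^{-\pi|a'/h'|^2}.
$$
By Lemma \ref{lem-gauss}, there is a coset $\mathcal A$ of $(\fq\fd)^{-1}$, independent of $x,\tilde x,\tilde t$, such that
\begin{equation}\label{expand}
|Eg(\tilde x,\tilde t)|^2=\frac{L^2(\cN y')^{-1/2}}{R^2D\,\cN\fq\,\cN h'}\,\Big|\sum_{a\in\mathcal A}\tilde\epsilon_a\,\widehat\Phi(La_0-x)\,e^{-\pi|a'/h'|^2}\Big|^2
\end{equation}
with $|\tilde\epsilon_a|=1$.

We now choose $x\in I$ so that one term of this sum is large. Consider the lattice
$$
\big\{(2La_0/|I|,\ M^{1/2}a'/h'):\ a\in(\fq\fd)^{-1}\big\}.
$$
Its dual is $\{(|I|m_0/(2L),\,M^{-1/2}h'm'):m\in\fq\}$. By (i) and \eqref{Lh}, the dual is $\Omega$-admissible with
$$
\Omega\geq\frac{|I|\,H(\theta)}{2Lh_0}M^{-k/2}\gtrsim C^{-k}N^\gamma.
$$
If $A$ is large in terms of $B,M,\gamma$, and then $k$ is large, Lemma \ref{lem-lat}(b) applies. It yields $a^*\in\mathcal A$ with
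$$
x:=La_0^*\in I,\qquad|(a^*)'/h'|^2\le k/M.
$$
By \eqref{Phi}, the term $a=a^*$ in \eqref{expand} has modulus at least $\frac12e^{-\pi k/M}$.

Write the other terms as $a=a^*+c$ with $c\in(\fq\fd)^{-1}\setminus0$. Then $|a'/h'|^2\geq\frac12|c'/h'|^2-k$. The points $(Lc_0,c'/h')$ belong to a lattice which is $\Omega'$-admissible, where
$$
\Omega'=\frac{Lh_0}{D\,H(\theta)}\geq B^{-k}N^{1/2}.
$$
By \eqref{Phi} and Lemma \ref{lem-lat}(a), these terms contribute $\lesssim C^k/N$ in total. For large $A$ and $k$ this is less than $\frac14e^{-\pi k}$.

Thus the sum in \eqref{expand} has modulus at least $\frac14e^{-\pi k/M}$ on the whole disc. Combining this with \eqref{norm}, \eqref{Lh} and (i), we obtain
$$
\frac{|Eg(\tilde x,\tilde t)|^2}{\|g\|_2^2}\gtrsim e^{-2\pi k/M}\,\frac{2^{k/2}Lh_0}{R\sqrt D\,H(\theta)}\geq e^{-2\pi k/M}\,\frac{2^{k/2}}{N\sqrt D\,Q}.
$$
By (iii), this is \eqref{sparse} for the function $g/\|g\|_2$. \qed

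\subsection{Proof of Theorem \ref{thm-disc}}
Suppose that \eqref{disc} fails for normal towers with $r_1\geq1$ and arbitrarily large degree. For these fields $D\le40^k$, and
\begin{equation}\label{Gam}
\Gamma(K)\geq e^{\e k/2}\Big(\frac\rho{\zeta_K(1+1/k)}\Big)^2.
\end{equation}
To bound the residue from below we follow Stark \cite{St}, using two of his results.
\begin{enumerate}
\item In the region $\operatorname{Re}z\geq1-(4\log D)^{-1}$, $|\operatorname{Im}z|\le(4\log D)^{-1}$, the function $\zeta_K$ has at most one zero, and any such zero is real.
\item If $K$ is a normal tower, then any real zero of $\zeta_K$ in $[1-(16\log D)^{-1},1)$ is a zero of the zeta function of a quadratic subfield of $K$.
\end{enumerate}
A quadratic subfield of one of our fields has discriminant at most $D^{2/k}\le40^2$ in absolute value, so only finitely many occur. Hence there is an absolute constant $c>0$ such that $|1-z|\geq c/k$ for every zero $z$ of $\xi_K$.

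Put $\sigma_1=1+1/k$. For $1\le\sigma\le\sigma_1$ we have $|\sigma-z|\geq c/k$, and therefore
$$
\operatorname{Re}\frac1{\sigma-z}\le(1+1/c)^2\operatorname{Re}\frac1{\sigma_1-z}.
$$
Since $\zeta_K'(\sigma_1)<0$, the definition of $\xi_K$ gives $\xi_K'/\xi_K(\sigma_1)\lesssim k$. By \eqref{had}, the same bound holds on all of $[1,\sigma_1]$. Integrating, we get $\xi_K(\sigma_1)\lesssim\xi_K(1)$, which means that
$$
\zeta_K(1+1/k)\lesssim k\rho.
$$
So \eqref{Gam} gives $\Gamma(K)\geq e^{\e k/3}$ for large $k$. By Theorem \ref{thm-main}, $\al_3(s)>\frac92-4s$ for every $s\in(\frac12,\frac58]$, contrary to the hypothesis. \qed

\end{document}
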